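\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\calo}{{\mathcal O}}
\newcommand{\cC}{{\mathcal C}}
\newcommand{\cF}{{\mathcal F}}
\newcommand{\cG}{{\mathcal G}}
\newcommand{\cN}{{\mathcal N}}
\newcommand{\cU}{{\mathcal U}}
\newcommand{\Pic}{\operatorname{Pic}}
\newcommand{\pf}{\noindent{\bf Proof: }}
\newcommand{\pstep}{\noindent{\bf Proof. Step 1: }}
\newcommand{\step}[1]{\medskip\noindent{\bf Step #1: }}
\newcommand{\done}{\ $\blacksquare$\medskip}
\renewcommand{\leq}{\leqslant}
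\renewcommand{\geq}{\geqslant}
\renewcommand{\epsilon}{\varepsilon}

\begin{document}

\begin{center}
{\LARGE\bf Lagrangian fibrations without smooth sections}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{quote}\small
{\bf Abstract.}
Bogomolov, Kamenova and Verbitsky showed that a Lagrangian fibration
with primitive fiber class, and reduced fibers in codimension 1,
acquires a meromorphic section after a degenerate twistor deformation.
The problem behind their work is to find a smooth section, or,
equivalently, a deformation with a holomorphic section. We show that
this problem has a negative answer in every dimension $2n\geq 4$.
In dimension 4 the obstruction is global: our example is a projective
Shafarevich--Tate twist of a fibration with a holomorphic section.
In each dimension $2n\geq 6$ we find a fibration with a rational
section and a fiber which has no reduced component. As $n$ grows, the
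multiplicities of all components of such a fiber can be made
arbitrarily large, although they remain coprime.
\end{quote}

\tableofcontents

\section{Introduction}

\subsection{Smooth sections of Lagrangian fibrations}

In this paper, a {\bf hyperk\"ahler manifold} is a simply connected
compact K\"ahler manifold $M$ such that $H^{2,0}(M)$ is spanned by a
holomorphic symplectic form $\Omega$. A {\bf Lagrangian fibration} is a
surjective holomorphic map $\pi:\;M\to\C P^n$ with connected Lagrangian
fibers. If $\omega$ is the Fubini--Study form and $t\in\C$, then
$\Omega+t\pi^*\omega$ is holomorphic symplectic for a unique complex
structure $I_t$. The manifolds $(M,I_t)$ are called
{\bf the degenerate twistor deformations} of $M$ (\cite{V}). The map
$\pi$ is the same for all $t$, and it stays holomorphic.

Every elliptic K3 surface has a smooth section (see \cite{FM}).
In higher dimension there is an obvious necessary condition: the
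homology class of the fiber must be primitive. Our main result
says that this condition is insufficient in every dimension above two.

\begin{theorem}\label{main}
For each $n\geq 2$ there is a projective hyperk\"ahler manifold $M$ of
K3$^{[n]}$-type and a Lagrangian fibration $\pi:\;M\to \C P^n$ such that
\begin{description}
\item[(i)] $\pi$ has a rational section; in particular, the class of
its fiber is primitive;
\item[(ii)] $\pi$ has no section of class $C^1$; in particular, none of
its degenerate twistor deformations has a holomorphic section.
\end{description}
\end{theorem}

\pf Proposition \ref{rational}, together with Theorem \ref{nosection}
for $n=2$ and Theorem \ref{alln} for $n\geq 3$.\done

\subsection{Degenerate twistor deformations and Shafarevich--Tate twists}

The interest in smooth sections comes from a theorem of Bogomolov,
D\'eev and Verbitsky \cite{BDV}: such a section becomes holomorphic
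after a degenerate twistor deformation. Constructing one is the
declared aim of \cite[Subsection 1.2]{BKV}, where the following is
obtained.

\begin{theorem}[\cite{BKV}]\label{BKV}
Let $\pi:\;M\to\C P^n$ be a Lagrangian fibration with primitive fiber
class, whose fibers are reduced outside of codimension 2. Then some
degenerate twistor deformation of $\pi$ has a meromorphic section.
\end{theorem}

A {\bf Shafarevich--Tate twist} of $\pi$ is a fibration obtained by
regluing the preimages of open subsets of the base by fiberwise
translations. These twists were studied by Markman \cite{Mar}, by
Abasheva and Rogov \cite{AR}, who identified a cohomological
obstruction to sections, and by Sacc\`a \cite{Sac}. Koll\'ar
\cite{Kol} proved an analogue of Theorem \ref{BKV} for general abelian
fibrations, with twists in place of deformations. Smooth sections
appear as a hypothesis in the work of Bai on the deformation type of
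twists (\cite[Proposition 4.12]{Bai}). We show that a twist can destroy
all smooth sections.

\begin{theorem}\label{fourfold}
There are two projective fourfolds $M$, $M'$ of K3$^{[2]}$-type with
Lagrangian fibrations over $\C P^2$, which are birational over $\C P^2$
and are Shafarevich--Tate twists of each other, such that $M'$ has a
holomorphic section and $M$ has no section of class $C^1$.
\end{theorem}

\pf Proposition \ref{rational}, Theorems \ref{nosection} and
\ref{twist}.\done

Thus $M$ has local holomorphic sections at every point of the base, and
it is not diffeomorphic to $M'$ as a fibration. It satisfies all the
assumptions of Theorem \ref{BKV} (Remark \ref{reduced}), so the word
``meromorphic'' in that theorem cannot be replaced by ``holomorphic''.

The scope of these results is limited: they are counterexamples, all of
K3$^{[n]}$-type. They do not decide whether twists always preserve the
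deformation type, as conjectured in \cite{Sac}, nor whether a primitive
fiber class forces a continuous section.

\subsection{Scheme of the proof}

Our manifolds are moduli spaces of stable sheaves supported on the
curves of a linear system $|L|$ on a K3 surface $S$. They depend on a
stability parameter $\eta\in \Pic(S)\otimes\Q$, orthogonal to $L$.
Changing $\eta$ changes only the birational model, so a rational
section exists for all $\eta$.

The universal curve over $|L|$ is smooth. From this we deduce that
a component of multiplicity $r$ in the fiber over a curve $D$ gives
a semistable vector bundle of rank $r$ on $D$ (Lemma \ref{bundle}).
The multidegree of this bundle is an integral approximation to
$r\eta$ on the components of $D$. A global smooth section gives more:
an approximation to $\eta$ by a single class in $H^2(S,\Z)$. It remains
to find $S$, $L$ and $\eta$ for which such approximations do not exist.
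We use the lattice $U\oplus E_8(-1)^2$ for $n=2$, the lattice
$U\oplus E_8(-1)$ for $n\geq3$, and a lattice of rank two to get large
multiplicities.

The inequalities we use are the usual ones in the theory of compactified
Jacobians (\cite{OS,MRV}). Over the moduli space of stable curves, Kass
and Pagani \cite{KP} used them to decide where Abel--Jacobi sections are
regular. Hausel and Hitchin \cite{HH} interpreted multiplicities in the
Hitchin system as ranks of direct images from transversal subvarieties;
Lemma \ref{bundle} applies this idea to the universal sheaf.

\subsection{Multiple fibers and reduced components}

A fiber is {\bf multiple} if the multiplicities of its components have a
common divisor greater than 1. A component is {\bf reduced} if its
multiplicity is 1. A differentiable section can pass only through points
where $\pi$ is a submersion, hence only through reduced components.

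Hellmann \cite{Hel} found a multiple fiber in a Lagrangian fibration;
its fiber class is therefore not primitive. In codimension 1 there are
no multiple fibers, and local sections exist (\cite{KV,KOS}).
In higher codimension, a fiber which is not multiple can be very far
from having a reduced component.

\begin{theorem}\label{large-intro}
For all $m,k\geq 2$ there is a projective manifold of K3$^{[n]}$-type,
for some $n$, and a Lagrangian fibration on it with a rational section,
such that
\begin{description}
\item[(i)] no fiber is multiple, and the fibers are reduced and
irreducible outside of a subset of codimension at least $k$ in the base;
\item[(ii)] in one of the fibers, every component has multiplicity
at least $m$.
\end{description}
\end{theorem}

\pf Subsection \ref{large-section}.\done

The obstruction in (ii) is local on the base. Therefore, no
Shafarevich--Tate twist of this fibration has a smooth section.
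The same is true of the examples in Theorem \ref{main} for $n\geq3$.

\section{Preliminaries on Beauville--Mukai systems}

\subsection{Linear systems on K3 surfaces}

We use the following standard facts (\cite{SD}, \cite[Chapter 2]{Huy}).
Let $L$ be a nef line bundle on a projective K3 surface $S$, with
$L^2=2n-2>0$. Then $|L|=\C P^n$. If $|L|$ has base points, then
\begin{equation}\label{unigonal}
L=nE+\Gamma,\qquad E^2=0,\quad E\cdot\Gamma=1,
\end{equation}
where $\Gamma$ is a smooth rational curve. Otherwise its general member
is smooth and connected. A {\bf subcurve} of $D\in|L|$ is a divisor $D'$
with $0<D'<D$. Every subcurve satisfies $D'\cdot(L-D')\geq1$.

From now on $L$ is primitive and base point free, with $L^2>0$, and
$B:=|L|$. The universal curve $\cC\subset S\times B$ is a
$\C P^{n-1}$-bundle over $S$, so it is smooth. Let $\cU\subset\Pic(S)$
be the set of classes of subcurves of members of $|L|$. This set is
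finite. Since $L$ is primitive, no element of $\cU$ is proportional
to $L$.

\subsection{The manifolds $M_\eta$}

\begin{definition}
Let $L^\perp$ be the orthogonal complement to $L$ in $\Pic(S)\otimes\Q$.
A class $\eta\in L^\perp$ is {\bf generic} if $2\eta\cdot u\notin\Z$ for
all $u\in\cU$.
\end{definition}

The generic classes form the complement of a locally finite union of
affine hyperplanes. For a generic $\eta$, choose $A\in\Pic(S)$ so ample
that
\[
H:=A-\tfrac12L+\eta
\]
is ample. Then $H\cdot L=A\cdot L-\frac12L^2$ is a positive integer.
Let $M_\eta$ be the moduli space of $H$-semistable pure one-dimensional
sheaves $F$ with $c_1(F)=L$ and $\chi(F)=H\cdot L$. With this
normalization, semistability means that
\begin{equation}\label{stability}
\chi(F')\geq H\cdot c_1(F')
\end{equation}
for each pure one-dimensional quotient $F'$ of $F$. Equality is
impossible for $F'\neq F$, because $\eta$ is generic. So all these
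sheaves are stable.

\begin{theorem}\label{moduli}
The space $M_\eta$ is a projective hyperk\"ahler manifold of
K3$^{[n]}$-type. The map $\pi:\;M_\eta\to B$, which takes a sheaf to its
Fitting support, is a flat Lagrangian fibration. If $L\cdot u=1$ for
some $u\in\Pic(S)$, there is a universal sheaf on $S\times M_\eta$.
\end{theorem}

\pf This combines results of Mukai, Beauville, O'Grady, Huybrechts and
Yoshioka; see \cite{Yos} and \cite[Section 6]{BM}. Flatness follows from
\cite{Mat}, and the last assertion from \cite[Theorem 4.6.5]{HL}.\done

The Fitting support is the curve defined by the determinant of a
two-term locally free resolution. Its equation annihilates the sheaf,
and its formation commutes with base change. A line bundle on $D\in B$
extends to nearby curves, and stability is an open condition.
Therefore, $\pi$ is a submersion at each point which is a line bundle
on its Fitting support.

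\begin{proposition}\label{rational}
The fibration $\pi:\;M_\eta\to B$ has a rational section. Its fiber
class is primitive, and it has no multiple fibers. If
$|\eta\cdot u|<\frac12$ for all $u\in\cU$, it has a holomorphic section.
\end{proposition}

\pf We have $\chi(A|_D)=H\cdot L$ for all $D\in B$, and $A|_D$ is stable
when $D$ is integral. This gives a rational section. Its closure has
intersection number 1 with the general fiber, hence, by flatness, with
the fundamental cycle of every fiber. The proper pure quotients of
$A|_D$ are its restrictions to subcurves $D'$, and
\[
\chi(A|_{D'})-H\cdot D'=\tfrac12D'\cdot(L-D')-\eta\cdot D'.
\]
This is positive when $|\eta\cdot D'|<\frac12$.\done

\section{Multiplicities, sections and vector bundles}

\subsection{The vector bundle associated with a component}

\begin{lemma}\label{bundle}
Let $D\in B$, and let $F$ be a smooth point of $\pi^{-1}(D)_{red}$,
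lying on a component of multiplicity $r$. Then there is a vector bundle
$V$ of rank $r$ on the scheme $D$, which has a filtration with $r$
graded pieces, all isomorphic to $F$. In particular, if $\pi$ is a
submersion at $F$, then $F$ is a line bundle on $D$.
\end{lemma}

\pstep
Let $T\subset M_\eta$ be a germ of an $n$-dimensional submanifold,
transversal to $\pi^{-1}(D)_{red}$ at $F$. Then $f:=\pi|_T$ is a finite
map between smooth germs of the same dimension, hence it is flat.
Its degree is the intersection number of $T$ with the fiber, that is,
$r$. Let $\cF$ be a local universal sheaf on $S\times T$, and
$\cG:=(\mathrm{Id}\times f)_*\cF$. This is a coherent sheaf, flat over
the germ of $B$ at $D$. It is annihilated by the equation of $\cC$, so it
is a sheaf on $\cC$.

The restriction $V$ of $\cG$ to $D$ is the direct image of
$\cF|_{S\times f^{-1}(D)}$, where $f^{-1}(D)$ is a local Artin scheme of
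length $r$. A composition series of its structure sheaf gives a
filtration on $V$ with $r$ graded pieces isomorphic to $F$. In
particular, $V$ is pure and $c_1(V)=rL$.

\step2
Let $p\in D$. Since $V$ is pure, $V_p$ has depth 1. By flatness, local
coordinates on $B$ form a regular sequence on $\cG_p$. So $\cG_p$ has
depth $n+1=\dim\cC$. Since $\cC$ is smooth, the Auslander--Buchsbaum
formula shows that $\cG_p$ is free. Thus $V$ is locally free on the
connected curve $D$. Its rank is $r$, because $c_1(V)=rL$.\done

\subsection{Two obstructions}

\begin{proposition}\label{local}
Assume that $\pi^{-1}(D)\subset M_\eta$ has a component of multiplicity
$r$. Then there is an additive integer-valued function $d$ on the group
of divisors supported on $D$, such that $d(D)=0$ and
\begin{equation}\label{basic}
|d(D')-r\,\eta\cdot D'|\leq \frac r2\,D'\cdot(L-D')
\end{equation}
for all subcurves $D'$ of $D$.
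\end{proposition}

\pf Let $V$ be the bundle of Lemma \ref{bundle}. For an irreducible
curve $C\subset D$, put $d(C):=\deg(V|_C)-rA\cdot C$, and extend by
additivity. The Riemann--Roch formula for a divisor $0<D'\leq D$ reads
$\chi(V|_{D'})=d(D')+rA\cdot D'-\frac r2D'^2$. Therefore,
\[
\chi(V|_{D'})-rH\cdot D'=d(D')-r\,\eta\cdot D'+\frac r2D'\cdot(L-D').
\]
The left hand side vanishes for $D'=D$, which gives $d(D)=0$. It is
non-negative for all $D'$, because $V$ is an iterated extension of
copies of $F$, hence semistable. Applying this to $D'$ and to $D-D'$, we
obtain \eqref{basic}.\done

The components of $D$ may be linearly dependent in $\Pic(S)$, and $d$
need not respect the relations between them. When $d$ comes from a global
section, it does.

\begin{proposition}\label{global}
Assume that $S\times M_\eta$ carries a universal sheaf, and that $\pi$
has a section $s$ of class $C^1$. Then there is $x\in H^2(S,\Z)$ such
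that $x\cdot L=0$ and
\[
|(x-\eta)\cdot u|\leq\tfrac12\,u\cdot(L-u)\qquad\text{for all }u\in\cU.
\]
\end{proposition}

\pf The section $s$ takes values in the open set $M^\circ$ where $\pi$
is a submersion. By Lemma \ref{bundle} and flatness, the universal sheaf
is a line bundle on $\cC\times_BM^\circ$. Its pullback under the map
$(p,b)\mapsto(p,s(b))$ is a topological line bundle on $\cC$, which
restricts to $s(D)$ on each curve $D$.

As $\cC$ is a projective bundle over $S$, the group $H^2(\cC,\Z)$ is
generated by $H^2(S,\Z)$ and the hyperplane class of $B$. The latter is
trivial on each $D$. So there is $x'\in H^2(S,\Z)$ with
$\deg(s(D)|_C)=x'\cdot C$ for every $D\in B$ and every component $C$ of
$D$. Put $x:=x'-A$, and apply the proof of Proposition \ref{local} to
$V=s(D)$.\done

\section{A global obstruction in dimension four}

\subsection{The K3 surface}

Let $S$ be an elliptic K3 surface of Picard rank 18 with a section and
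two fibers $\Phi_1,\Phi_2$ of type II$^*$ (see \cite{SI}). For instance,
take a very general surface
\[
y^2=x^3+\alpha t^4x+t^5(t^2+\beta t+1).
\]
The section and the components of $\Phi_1,\Phi_2$ generate
$\Pic(S)=U\oplus E_8(-1)^2$. These nineteen $(-2)$-curves form a chain
$E_1,\dots,E_{17}$, with a curve $G_1$ attached to $E_3$ and a curve
$G_2$ attached to $E_{15}$. The section is $E_9$, and
\begin{align*}
\Phi_1&=3G_1+2E_1+4E_2+6E_3+5E_4+4E_5+3E_6+2E_7+E_8,\\
\Phi_2&=3G_2+2E_{17}+4E_{16}+6E_{15}+5E_{14}+4E_{13}+3E_{12}+2E_{11}+E_{10}.
\end{align*}
Let $L$ be the class of the curve
\[
D_0:=G_1+G_2+\sum_{i=1}^{17}\min(i,\,3,\,18-i)\,E_i.
\]
Then $L\cdot E_i=0$ and $L\cdot G_j=1$. So $L$ is nef and $L^2=2$.

The $E_i$ span $L^\perp$. Distinct irreducible curves in a negative
definite lattice are linearly independent, so the $E_i$ are the only
irreducible curves orthogonal to $L$. If $L=2E+\Gamma$ as in
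\eqref{unigonal}, then $L\cdot\Gamma=0$, so $\Gamma$ is one of the $E_i$.
Its neighbour $E_j$ would satisfy $0=L\cdot E_j=2E\cdot E_j+1$, which is
absurd. Hence $L$ is base point free.

Let $\eta\in L^\perp$ be the class with $\eta\cdot E_2=1$ and
$\eta\cdot E_i=0$ for $i\neq2$. Explicitly,
$\eta=-\frac89E_1-\frac19\sum_{i\geq2}(18-i)E_i$. Therefore,
\begin{equation}\label{eta}
\eta\cdot G_1=-\tfrac53,\qquad \eta\cdot G_2=-\tfrac13,\qquad
\eta\cdot\Pic(S)\subset\tfrac13\Z.
\end{equation}
Choose $\epsilon\in L^\perp$ such that $\epsilon$ and $\eta+\epsilon$ are
generic, and $|\epsilon\cdot u|<\frac16$ for all $u\in\cU$. Using the
same $A$ for both, put
\[
M:=M_{\eta+\epsilon},\qquad M':=M_\epsilon.
\]
These fourfolds coincide over the set of integral curves. They carry
universal sheaves, because $L\cdot G_1=1$. By Proposition \ref{rational},
$M'$ has a holomorphic section.

\subsection{Non-existence of smooth sections}

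\begin{theorem}\label{nosection}
The fibration $M\to B$ has no section of class $C^1$.
\end{theorem}

\pstep
We list some subcurves of $D_0$. For $1\leq i<j\leq18$, put
$e_{ij}:=E_i+\dots+E_{j-1}$, and put $e_{ii}:=0$. For
$1\leq i<j<k\leq18$, put
\[
u_{ijk}:=G_1+e_{1i}+e_{2j}+e_{3k}.
\]
The coefficient of $E_l$ in $u_{ijk}$ is at most $\min(l,3,18-l)$, so
$u_{ijk}$ is a subcurve of $D_0$. Raising one of the indices from $l$ to
$l+1$, keeping them distinct, adds a curve $E_l$ with
$u_{ijk}\cdot E_l=1$. This preserves the square. Hence
$u_{ijk}^2=G_1^2=-2$, and
\[
e_{ij}\cdot(L-e_{ij})=2,\qquad u_{ijk}\cdot(L-u_{ijk})=3.
\]

\step2
Suppose that a section exists. Let $x$ be the class given by
Proposition \ref{global}, and $\delta:=x-\eta$. Define
$y_1,\dots,y_{18}\in\Q$ by
\[
\delta\cdot E_i=y_i-y_{i+1},\qquad \delta\cdot G_1=-(y_1+y_2+y_3).
\]
From $\delta\cdot L=0$ we get $\delta\cdot G_2=y_{16}+y_{17}+y_{18}$.
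Then
\[
\delta\cdot\Phi_1=-(y_1+\dots+y_9),\qquad
\delta\cdot\Phi_2=y_{10}+\dots+y_{18}.
\]
Since $\Phi_1$ and $\Phi_2$ are homologous in $S$,
\begin{equation}\label{sumzero}
y_1+\dots+y_{18}=0.
\end{equation}
The differences $y_i-y_j$ are integers, so all $y_i$ have the same
fractional part $\gamma$. By \eqref{eta},
$3\gamma\equiv\frac13\pmod\Z$. Thus $\gamma$ is $\frac19$, $\frac49$
or $\frac79$.

\step3
We have $\delta\cdot e_{ij}=y_i-y_j$ and
$\delta\cdot u_{ijk}=-(y_i+y_j+y_k)$. Proposition \ref{global}, applied
to $\eta+\epsilon$, gives
\[
|y_i-y_j|<1+\tfrac16,\qquad |y_i+y_j+y_k|<\tfrac32+\tfrac16=\tfrac53
\]
for all distinct $i,j,k$. By the first inequality and \eqref{sumzero},
each $y_i$ equals $\gamma$ or $\gamma-1$, and the value $\gamma-1$ occurs
exactly $18\gamma$ times. So the $y_i$ include one of the triples
\[
\left(-\tfrac89,-\tfrac89,\tfrac19\right),\qquad
\left(-\tfrac59,-\tfrac59,-\tfrac59\right),\qquad
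\left(\tfrac79,\tfrac79,\tfrac79\right).
\]
Their sums are $-\frac53$, $-\frac53$ and $\frac73$. Each contradicts
the second inequality.\done

\subsection{The twist}

\begin{theorem}\label{twist}
The fibration $M\to B$ is a Shafarevich--Tate twist of $M'\to B$.
\end{theorem}

\pstep
Fix $D\in B$. We construct an additive integer-valued function $d$ on the
divisors supported on $D$, such that for all $0<D'\leq D$ the number
$\tau(D'):=\eta\cdot D'-d(D')$ satisfies
\begin{equation}\label{tau}
|\tau(D')|\leq\tfrac13,\qquad\text{and}\qquad
\tau(D')=0\ \text{ if $L\cdot D'$ is even}.
\end{equation}
For each component $C$ of $D$, let $d(C)$ be the integer nearest to
$\eta\cdot C\in\frac13\Z$. Then $\tau(E_i)=0$. Let $D^+$ be the part of
$D$ which remains after removing all the $E_i$. Then $L\cdot D^+=2$ and
$\eta\cdot D^+\in\Z$. If $D^+$ is $C$ or $2C$, with $C$ irreducible, this
implies $\tau(C)=0$. Otherwise $D^+=C+C'$ with
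$L\cdot C=L\cdot C'=1$, and $\tau(C)=-\tau(C')\in\{0,\pm\frac13\}$.
This proves \eqref{tau}. In particular, $d(D)=0$.

\step2
Take a line bundle on $D$ with multidegree $d$. It extends to a line
bundle $\cN$ on the part of $\cC$ over a neighbourhood $W\subset B$ of
$D$, because the fibers of $\cC\to B$ are curves. For any subcurve $D'$
of a curve in $W$, put $\tau(D'):=\eta\cdot D'-\deg(\cN|_{D'})$.

Subcurves are parametrized by $\coprod_{u\in\cU}|u|\times|L-u|$, which
is proper over $B$. The functions $\tau(D')$ and $L\cdot D'$ are locally
constant on the part of this space over $W$. So the set where
\eqref{tau} fails has closed image in $W$, which does not contain $D$.
After shrinking $W$, \eqref{tau} holds for all subcurves of all curves
in $W$.

\step3
Let $H':=A-\frac12L+\epsilon$. Let $F$ be a pure sheaf with Fitting
support in $W$ and $\chi(F)=H'\cdot L$. Consider a proper pure quotient
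$F'$ of $F$, with support cycle $D'$. Condition \eqref{stability} for
$F\in M'$, and the same condition for $F\otimes\cN\in M$, read
\[
\chi(F')\geq H'\cdot D'\qquad\text{and}\qquad
\chi(F')\geq H'\cdot D'+\tau(D').
\]
If $L\cdot D'$ is even, they coincide. If it is odd, both right hand
sides are at distance less than $\frac16+\frac13=\frac12$ from the
number $(A-\frac12L)\cdot D'\in\frac12+\Z$. So the same integers
$\chi(F')$ satisfy both.

Tensoring with $\cN$ preserves the Fitting support and the Euler
characteristic of $F$, and it can be done in families. It therefore gives
a biholomorphic map $M'|_W\to M|_W$ over $W$. On an overlap, two such
maps differ by tensoring with a line bundle of relative degree 0, that
is, by a fiberwise translation.\done

\begin{remark}\label{reduced}
All but finitely many fibers of $M\to B$ are reduced. Indeed, $L$ is not
divisible by 2, so a non-reduced curve in $|L|$ contains some $E_i$.
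It then contains the whole chain $Z:=\sum E_i$. The divisor $D_0-Z$ is a
Kodaira fiber of type I$^*_{12}$, so $|L-Z|$ is an elliptic pencil, and
only finitely many curves in $Z+|L-Z|$ are non-reduced. In the fiber over
a reduced curve, line bundles are dense (\cite[Theorem A]{MRV}), and
$\pi$ is a submersion at these points. Thus $M$ satisfies the
assumptions of Theorem \ref{BKV}.
\end{remark}

\section{Fibers without reduced components}

\subsection{Examples in every dimension $2n\geq6$}

\begin{theorem}\label{alln}
For each $n\geq3$, there are $S$, $L$ with $L^2=2n-2$ and a generic
$\eta$, such that some fiber of $M_\eta\to B$ has no reduced component.
\end{theorem}

We start with the lattice computation. Let $E_8\subset\R^8$ be the
standard root lattice, with positive scalar product $(\cdot,\cdot)$, and
let $v_1,\dots,v_8$ be the standard basis of $\R^8$. Put
$N:=\Z e\oplus\Z f\oplus E_8(-1)$, where $e^2=f^2=0$ and $e\cdot f=1$.
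Let $L:=2e+cf+z$, where
\[
z=v_1+v_2,\ \ c=\tfrac n2\ \ \text{ for even }n;\qquad
z=2v_1,\ \ c=\tfrac{n+1}2\ \ \text{ for odd }n.
\]
Then $c\geq2$ and $L^2=4c-(z,z)=2n-2$. Since $z\notin2E_8$, the class $L$
is primitive, and there is $y_0\in E_8$ with $(y_0,z)$ odd. Put
\[
\eta_0:=y_0+\tfrac12(y_0,z)f\in L^\perp.
\]
Call a non-zero $u\in N$ {\bf admissible} if $u^2\geq-2$,
$(L-u)^2\geq-2$ and $0\leq L\cdot u<L^2$.

\begin{claim}\label{lattice}
For each $d\in N$ with $d\cdot L=0$, there is an admissible $u$ such that
\[
|(d-\eta_0)\cdot u|\geq\tfrac12\,u\cdot(L-u)+\tfrac12.
\]
\end{claim}

\pstep
All the terms lie in $\frac12\Z$. So it suffices to obtain
$|\delta\cdot u|>\frac12u\cdot(L-u)$, where $\delta:=d-\eta_0$. Write
$\delta=te+sf+y$, with $t\in\Z$, $s\in\frac12+\Z$ and $y\in E_8$. The
equation $\delta\cdot L=0$ means that
\begin{equation}\label{s}
2s=(y,z)-tc.
\end{equation}
If $|t|\geq2$, take $u=f$. It is admissible, $\delta\cdot f=t$, and
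$\frac12f\cdot(L-f)=1$.

\step2
Let $t=0$. Then $(y,z)=2s$ is odd, so $y\neq0$. There is a root
$\alpha\in E_8$ with $(y,\alpha)\geq2$. Indeed, $y$ is dominant for some
choice of simple roots, and all coefficients of the highest root of $E_8$
are at least 2. Take $u=\alpha+jf$, where $j\in\Z$ is such that
$L\cdot u=2j-(\alpha,z)$ is 0 or 1. Then $u^2=-2$, the class $u$ is
admissible, and
\[
|\delta\cdot u|=(y,\alpha)\geq2>\tfrac32\geq\tfrac12u\cdot(L-u).
\]

\step3
Let $t=\pm1$. Changing the sign of $\delta$, we may assume $t=1$.
Consider $\lambda\in E_8$ with $(\lambda,\lambda)=(\lambda,z)$, and put
\[
u:=e+\left(\tfrac12(\lambda,\lambda)-1\right)f+\lambda.
\]
Then $u^2=-2$, $L\cdot u=c-2$ and $(L-u)^2=2c+2-(z,z)>0$. So $u$ is
admissible, and $\frac12u\cdot(L-u)=\frac c2$. Using \eqref{s}, we find
\[
-\delta\cdot u=\frac c2+\left(1-\frac{(z,z)}4\right)
+\left(y-\frac z2,\ \lambda-\frac z2\right).
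\]
For even $n$, the middle term is $\frac12$, and the last term is
non-negative for $\lambda=0$ or for $\lambda=z$. For odd $n$, the middle
term vanishes, and we may take $\lambda=v_1\pm v_i$ for any $i$. The last
term is then $\pm(y-v_1,v_i)$. It is positive for some choice, because
$v_1\notin E_8$. In both cases $-\delta\cdot u>\frac c2$.\done

\noindent{\bf Proof of Theorem \ref{alln}. Step 1: }
Let $S$ be a K3 surface with $\Pic(S)\cong N$. Acting by the Weyl group
and by $-1$, we choose this isomorphism so that $L$ is nef.

Suppose that $|L|$ has base points. By \eqref{unigonal}, there is an
isotropic $E$ with $E\cdot L=1$. Since $f\cdot L=2$, we have
$E\cdot f\geq0$, and the Hodge index theorem gives
\[
16=\big((2E+f)\cdot L\big)^2\geq(2E+f)^2L^2=4(E\cdot f)L^2.
\]
If $E\cdot f=0$, then $f=2E$, which is impossible. Otherwise equality
holds, since $L^2\geq4$. Then $L=2E+f$, which contradicts $z\notin2E_8$.
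So $L$ is base point free.

\step2
The surface $S$ contains exactly ten $(-2)$-curves: a section of its
elliptic fibration and the components of a fiber of type II$^*$. They
form a basis of $\Pic(S)$, and they generate the cone of effective
divisors (\cite{Nik,Kov}). Let $D\in|L|$ be the divisor supported on
these curves. Then every $u\in\cU$ is the class of a subcurve of $D$.

By Riemann--Roch, an admissible $u$ with $L\cdot u>0$ belongs to $\cU$.
If $u$ is admissible and $L\cdot u=0$, then $u^2=-2$ and one of $\pm u$
belongs to $\cU$; in this case $u\cdot(L-u)=2$ for both signs. So the
class $u$ in Claim \ref{lattice} can be taken in $\cU$.

\step3
Choose a generic $\eta$ with $|(\eta-\eta_0)\cdot u|<\frac12$ for all
$u\in\cU$. Suppose that the fiber of $M_\eta$ over $D$ has a reduced
component, and let $d$ be the function from Proposition \ref{local}. The
components of $D$ are part of a basis of the unimodular lattice $N$, so
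$d$ is given by intersection with an element of $N$ orthogonal to $L$.
Then \eqref{basic}, with $r=1$, contradicts Claim \ref{lattice}.\done

\subsection{Large multiplicities}\label{large-section}

\noindent{\bf Proof of Theorem \ref{large-intro}. Step 1: }
Let $S$ be the double cover of $\C P^2$ branched along a very general
sextic with a tritangent line. Then $\Pic(S)=\Z C_1\oplus\Z C_2$, where
the $C_i$ are $(-2)$-curves and $C_1\cdot C_2=3$. These two curves
generate the effective cone. The lattice has discriminant $-5$, so it has
no non-zero isotropic vectors.

Fix an odd $\ell\geq2k+2$ and a prime $b>m^2(\ell+3)$. Put
$a:=\frac12(3b-\ell)$ and $L:=aC_1+bC_2$. Then $a$ and $b$ are coprime,
and
\[
L\cdot C_1=\ell,\qquad L\cdot C_2=\tfrac12(5b-3\ell)\geq\ell.
\]
So $L$ is primitive and ample, and every curve has degree at least
$\ell$. By \eqref{unigonal}, $L$ is base point free. Choose a generic
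$\eta$ with $|\eta\cdot C_1-\frac bm|<\frac12$. By Proposition
\ref{rational}, $M_\eta$ has a rational section and no multiple fibers.

\step2
Let $D$ be the curve $aC_1+bC_2$. Suppose that $\pi^{-1}(D)$ has a
component of multiplicity $r<m$, and let $d$ be as in Proposition
\ref{local}. Since $a\,d(C_1)+b\,d(C_2)=0$, the number $d(C_1)$ is
divisible by $b$. Apply \eqref{basic} to $D'=C_1$, for which
$C_1\cdot(L-C_1)=\ell+2$. We obtain
\[
\frac bm\leq\left|d(C_1)-\frac{rb}m\right|\leq\frac r2(\ell+3)<m(\ell+3).
\]
This contradicts the choice of $b$, and proves (ii).

\step3
We estimate the codimension of the set of non-integral curves. It is a
finite union of sets $|L_1|+|L_2|$, where $L=L_1+L_2$ and $L_i\in\cU$.
Let $P_i$ be the moving part of $|L_i|$, and $Z:=L-P_1-P_2$. Each $P_i$
is either zero, or nef and big. So $\dim|L_i|\leq\frac12P_i^2+1$, and the
codimension of $|L_1|+|L_2|$ is at least $\frac12\Delta-1$, where
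\[
\Delta:=L^2-P_1^2-P_2^2=Z\cdot(L+P_1+P_2)+2P_1\cdot P_2.
\]
If $Z\neq0$, then $\Delta\geq L\cdot Z\geq\ell$. If $Z=0$, we may assume
that $0<L\cdot P_1\leq\frac12L^2$. The Hodge index theorem gives
$P_1^2\leq\frac12L\cdot P_1$, hence
$\Delta=2(L\cdot P_1-P_1^2)\geq\ell$. So the codimension is at least
$\frac\ell2-1\geq k$.

The fiber over an integral curve is its compactified Jacobian. Since
the curve has planar singularities, this fiber is irreducible
(\cite{AIK}). It has multiplicity 1, because $\pi$ is a submersion at
line bundles. This proves (i).\done

\end{document}
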